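\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\thh}{\mathsf{THH}}
\newcommand{\cothh}{\mathsf{coTHH}}
\newcommand{\cyc}{\mathsf{Bar}_\bullet}
\newcommand{\cocyc}{\mathsf{coBar}^\bullet}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\hfp}{H\mathbb{F}_p}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\mathsf{op}}
\newcommand{\act}{\mathsf{act}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Hom}{\mathsf{Hom}}
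\newcommand{\Tot}{\mathsf{Tot}}

\title[A short proof of duality for coTHH]{A short proof of Spanier--Whitehead duality for topological coHochschild homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bay{\i}nd{\i}r and P\'eroux showed that the topological coHochschild homology of a quasi-proper coalgebra is the linear dual of the topological Hochschild homology of its dual algebra. They deduced the same for (co)connective coalgebras of finite type over a Noetherian ring of finite global dimension. We give short proofs of both results in full generality. Evaluation defines a comparison map for every coalgebra, and we check levelwise that it is an equivalence. The argument uses no equivalence between algebras and coalgebras, no truncations and no spectral sequences.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background}
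Topological Hochschild homology (THH) of an algebra is the geometric realization of its cyclic bar construction. Reversing the arrows gives topological coHochschild homology (coTHH) of a coalgebra, introduced by Hess and Shipley \cite{HS}. In \cite{BP}, Bay{\i}nd{\i}r and P\'eroux define coTHH in symmetric monoidal $\infty$-categories and compute it from THH by linear duality.

To state their result, let $\C$ be a closed symmetric monoidal $\infty$-category with unit $\I$, and write $X^\vee=[X,\I]$. Evaluation gives maps
\[
\mu_n(X)\colon (X^\vee)^{\ot n}\longrightarrow (X^{\ot n})^\vee,
\qquad
\eta_X\colon X\longrightarrow X^{\vee\vee}.
\]
An algebra $A$ is \emph{weak quasi-proper} if $\mu_n(A)$ is an equivalence for all $n\geq0$. A coalgebra $C$ is \emph{quasi-proper} if $\eta_C$ and all the maps $\mu_n(C^\vee)$ are equivalences \cite[3.24, 3.27]{BP}.

\subsection*{The duality theorems}
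The purpose of this paper is to give short proofs of the following two theorems.

\begin{thm}[{\cite[4.1]{BP}}]\label{thm main}
Suppose that the closed symmetric monoidal $\infty$-category $\C$ has geometric realizations and totalizations.
\begin{enumerate}[label=\upshape\textbf{(\roman*)}]
\item\label{item alg} If $A$ is a weak quasi-proper algebra in $\C$, then $A^\vee$ is a coalgebra and
\[\cothh^\C(A^\vee)\simeq\big(\thh^\C(A)\big)^\vee.\]
\item\label{item coalg} If $C$ is a quasi-proper coalgebra in $\C$, then
\[\cothh^\C(C)\simeq\big(\thh^\C(C^\vee)\big)^\vee.\]
\end{enumerate}
\end{thm}

For a discrete commutative ring $k$, an $Hk$-module has \emph{finite type} if each of its homotopy groups is finitely generated over $k$.

\begin{thm}[{\cite[1.2, 1.3]{BP}}]\label{thm modules}
Let $C$ be a coalgebra in modules over an $\mathbb{E}_\infty$-ring spectrum $R$. Then $\cothh^R(C)\simeq(\thh^R(C^\vee))^\vee$ as $R$-modules in each of the following cases.
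\begin{enumerate}[label=\upshape\textbf{(\alph*)}]
\item\label{item dualizable} The $R$-module $C$ is dualizable.
\item\label{item finite type} $R=Hk$ with $k$ Noetherian of finite global dimension, and $C$ has finite type and is connective or coconnective.
\end{enumerate}
\end{thm}

We also recover the main computation of \cite{BP}, the coTHH of the Steenrod algebra spectrum, as Theorem \ref{thm steenrod}.

\subsection*{What becomes simpler}
In \cite{BP}, part \ref{item coalg} is deduced from part \ref{item alg} with $A=C^\vee$. This requires a coherent coalgebra structure on $C^{\vee\vee}$ and a lift of $\eta_C$ to an equivalence of coalgebras. These come from an anti-equivalence between quasi-proper algebras and coalgebras \cite[3.31]{BP}, whose proof lifts the duality adjunction to algebras and coalgebras. We never put a coalgebra structure on $C^{\vee\vee}$. Instead, for \emph{every} coalgebra $C$ we write down a cosimplicial map
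\[
\theta\colon\cocyc(C)\longrightarrow\cyc(C^\vee)^\vee .
\]
Its $n$th term is $\mu_n(C^\vee)\circ\eta_C^{\ot n}$ up to homotopy, and this proves \ref{item coalg}. The map $\eta_C$ is used only as a map of underlying objects.

The longest part of the original argument is the proof of Theorem \ref{thm modules}\ref{item finite type}. It uses a classification of the dualizable $Hk$-modules, connectivity bounds from the Ext and Tor spectral sequences, and a series of truncation arguments, carried out separately for connective and coconnective modules \cite[5.3--5.7]{BP}. We replace all of this by one induction on projective dimension. The idea is to let the $n$ tensor factors vary independently. The terms of $\theta$ are then exact in each factor, and we may assume that every factor has projective homotopy groups. What remains is linear algebra.

\subsection*{Earlier work}
The statements above are due to Bay{\i}nd{\i}r and P\'eroux, and we know of no other proof of them in this generality. Our proof of part \ref{item alg} is a compressed form of theirs; the changes of method concern part \ref{item coalg} and Theorem \ref{thm modules}\ref{item finite type}. We use no result of \cite{BP}, and we do not reprove its anti-equivalence, which we do not need.

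The idea of comparing the two cyclic constructions by duality is older. It appears for chain complexes in \cite[2.6]{HS} (see \cite[5.2]{BP} on the hypotheses needed there), and for suspension spectra in work of Kuhn \cite{Kuhn} and Malkiewich \cite{Mal}. Zha \cite[\S2]{Zha} notes a version with coefficients for dualizable algebras, using cotensor products.

Our two tools are also known. Lemma \ref{lem lax} can be extracted from \cite[III.3.3]{NS} and appears in \cite[\S5]{RSS}. The induction in Proposition \ref{prop devissage} is the usual construction of an Adams resolution; see \cite[\S4]{Chr} and \cite[3.2]{AT}. We include both arguments.

\subsection*{Outline}
Section \ref{sec bar} treats the effect of a lax monoidal functor on cyclic bar constructions. In Section \ref{sec duality} we construct $\theta$ and prove Theorems \ref{thm main} and \ref{thm modules}\ref{item dualizable}. Section \ref{sec discrete} proves Theorem \ref{thm modules}\ref{item finite type}, and Section \ref{sec steenrod} contains the Steenrod algebra computation.

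\begin{notation}\label{notation}
We follow \cite{HA} and use the following standard facts.
\begin{enumerate}
\item An \emph{algebra} is an $\mathbb{A}_\infty$-algebra, and a \emph{coalgebra} in $\C$ is an algebra in $\C^\op$. \emph{Lax} and \emph{strong} mean lax and strong symmetric monoidal. The opposite of a strong functor is strong.

\item\label{fact structure} Let $F$ be lax. Apply $F$ to the coCartesian edge $(X_1,\dots,X_n)\to(X_1\ot\cdots\ot X_n)$ and factor the result through the corresponding coCartesian edge out of $(FX_1,\dots,FX_n)$. This defines the \emph{structure map}
\[FX_1\ot\cdots\ot FX_n\longrightarrow F(X_1\ot\cdots\ot X_n).\]
Every coCartesian edge is an inert edge followed by a concatenation of edges of the above form. Hence $F$ is strong exactly when its structure maps are equivalences for all $n\geq0$.

\item\label{fact envelope} For an $\infty$-operad $\OO^\ot$, let $\OO^\ot_\act$ be its subcategory of active morphisms. Its objects are finite lists, and it is symmetric monoidal under concatenation. Restriction to lists of length one identifies strong functors $\OO^\ot_\act\to\C$ with $\OO$-algebras in $\C$; see \cite[2.2.4.9]{HA} or \cite[III.3.2]{NS}. The identity of $\C$ extends to the tensor product functor $\ot\colon\C^\ot_\act\to\C$, and an $\OO$-algebra $A$ extends to $\widetilde A=\ot\circ A_\act$.

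\item\label{fact dual} If $\C$ is closed, then $(-)^\vee\colon\C^\op\to\C$ is lax; see \cite[A.5.3]{Hin} or \cite{HHLN}. Its structure map
\[
\mu_{X_1,\dots,X_n}\colon X_1^\vee\ot\cdots\ot X_n^\vee\longrightarrow(X_1\ot\cdots\ot X_n)^\vee
\]
is adjoint to the tensor product of the evaluations $X_j^\vee\ot X_j\to\I$. We write $\mu_n(X)=\mu_{X,\dots,X}$. Applying this lax functor to a coalgebra $C$ gives the algebra $C^\vee$.
\end{enumerate}
\end{notation}

\section{Cyclic Bar Constructions and Lax Functors}\label{sec bar}

We recall the definitions of THH and coTHH from \cite[III.2]{NS} and \cite[\S2]{BP}, and then prove the one lemma about them that we need.

Let $\E=\mathsf{Assoc}^\ot_\act$. Its objects are the tensor powers $\langle n\rangle$ of $\langle1\rangle$. By Notation \ref{notation}(\ref{fact envelope}), an algebra $A$ in $\C$ is the same as a strong functor $\widetilde A\colon\E\to\C$, with $\widetilde A\langle n\rangle=A^{\ot n}$. Taking opposites, a coalgebra $C$ is the same as a strong functor $\widetilde C\colon\E^\op\to\C$. Let $V\colon\Delta^\op\to\E$ be the functor $[q]\mapsto\langle q+1\rangle$ of \cite[Appendix B]{NS}, which encodes the cyclic face and degeneracy maps.

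\begin{defi}
The \emph{cyclic bar} and \emph{cobar constructions} are
\[\cyc(A)=\widetilde A\circ V,\qquad \cocyc(C)=\widetilde C\circ V^\op.\]
We set $\thh^\C(A)=|\cyc(A)|$ and $\cothh^\C(C)=\Tot\,\cocyc(C)$. When $\C$ consists of the $R$-modules, we use the superscript $R$.
\end{defi}

Thus $\cocyc(C)$ is the cyclic bar construction of $C$ formed in $\C^\op$.

\begin{lem}\label{lem lax}
Let $F\colon\D\to\C$ be lax and let $B$ be an algebra in $\D$. There is a simplicial map
\[\cyc(FB)\longrightarrow F\,\cyc(B),\]
natural in $B$, which in degree $n-1$ is the structure map $(FB)^{\ot n}\to F(B^{\ot n})$.
\end{lem}

\begin{proof}
Let $i\colon\C\to\C^\ot_\act$ be the inclusion of the lists of length one. An active map $(X_1,\dots,X_n)\to(Y)$ is the same as a map $X_1\ot\cdots\ot X_n\to Y$. So $\ot$ is left adjoint to $i$, and the unit $u$ consists of the coCartesian edges. The same holds for $\D$. Since $F_\act\circ i=i\circ F$, we have a transformation
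\[F_\act u\colon F_\act\longrightarrow F_\act\circ i\circ\ot=i\circ F\circ\ot.\]
Its adjoint is a transformation $\ot\circ F_\act\to F\circ\ot$. The components of this are the structure maps, by their definition in Notation \ref{notation}(\ref{fact structure}). Now precompose with $B_\act\circ V$ and use $F_\act\circ B_\act=(FB)_\act$.
\end{proof}

\section{Comparing coTHH with the Dual of THH}\label{sec duality}

In this section $\C$ is as in Theorem \ref{thm main}. We first construct the comparison map and identify its terms. The theorem is proved afterwards.

\subsection{The Comparison Map}
The natural equivalences
\[\Map(X,Y^\vee)\simeq\Map(X\ot Y,\I)\simeq\Map(Y,X^\vee)\]
show that $(-)^\vee\colon\C^\op\to\C$ is right adjoint to its opposite, with unit $\eta$. In particular, every simplicial object $Y_\bullet$ satisfies
\begin{equation}\label{eq tot}
\Tot(Y_\bullet^\vee)\simeq|Y_\bullet|^\vee.
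\end{equation}
Under this adjunction, $\mu_{X_1,\dots,X_n}$ corresponds to the natural map
\[
\theta_{X_1,\dots,X_n}=(\mu_{X_1,\dots,X_n})^\vee\circ\eta\colon\
X_1\ot\cdots\ot X_n\longrightarrow(X_1^\vee\ot\cdots\ot X_n^\vee)^\vee.
\]
There is a homotopy
\begin{equation}\label{eq factor}
\theta_{X_1,\dots,X_n}\simeq\mu_{X_1^\vee,\dots,X_n^\vee}\circ(\eta_{X_1}\ot\cdots\ot\eta_{X_n}).
\end{equation}
Indeed, the left side is adjoint to the tensor product of the evaluations $X_j\ot X_j^\vee\to\I$. So is the right side, because restricting the evaluation $X_j^{\vee\vee}\ot X_j^\vee\to\I$ along $\eta_{X_j}$ gives the evaluation of $X_j$, by the definition of $\eta$.

\begin{prop}\label{prop comparison}
For every coalgebra $C$ in $\C$ there is a natural map
\[\cothh^\C(C)\longrightarrow\big(\thh^\C(C^\vee)\big)^\vee.\]
It is an equivalence if $\theta_{C,\dots,C}\colon C^{\ot n}\to((C^\vee)^{\ot n})^\vee$ is an equivalence for all $n\geq1$.
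\end{prop}

\begin{proof}
Apply Lemma \ref{lem lax} to the lax functor $(-)^\vee\colon\C^\op\to\C$ and the algebra $C$ in $\C^\op$. This gives a simplicial map $\mu\colon\cyc(C^\vee)\to\cocyc(C)^\vee$, equal to $\mu_n(C)$ in degree $n-1$. The cosimplicial map
\[
\theta\colon\cocyc(C)\xrightarrow{\ \eta\ }\cocyc(C)^{\vee\vee}\xrightarrow{\ \mu^\vee\ }\cyc(C^\vee)^\vee
\]
is therefore $\theta_{C,\dots,C}$ in degree $n-1$. Totalize and use \eqref{eq tot}.
\end{proof}

\subsection{Proof of Duality}

\begin{proof}[Proof of Theorem \ref{thm main}]
For \ref{item coalg}, formula \eqref{eq factor} gives $\theta_{C,\dots,C}\simeq\mu_n(C^\vee)\circ\eta_C^{\ot n}$. Both factors are equivalences by hypothesis, so Proposition \ref{prop comparison} applies.

For \ref{item alg}, consider the lax functor
\[G\colon\E^\op\xrightarrow{\ \widetilde A^\op\ }\C^\op\xrightarrow{\ (-)^\vee\ }\C.\]
Its structure map at $(\langle n_1\rangle,\dots,\langle n_r\rangle)$ is $\mu_{A^{\ot n_1},\dots,A^{\ot n_r}}$. We have
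\[
\mu_{A^{\ot n_1},\dots,A^{\ot n_r}}\circ\big(\mu_{n_1}(A)\ot\cdots\ot\mu_{n_r}(A)\big)\simeq\mu_{n_1+\dots+n_r}(A),
\]
since both sides are adjoint to the same tensor power of the evaluation. By two-out-of-three, $G$ is strong. So $G$ is a coalgebra with underlying object $A^\vee$, and its cyclic cobar construction is $G\circ V^\op=\cyc(A)^\vee$. Totalize and use \eqref{eq tot}.
\end{proof}

\begin{rem}
The coalgebra $G$ is the one called $A^\vee$ in \cite[3.25]{BP}. There it is obtained by applying the linear dual, restricted to the full subcategory of tensor powers of $A$, to the algebra $A$. The functor $\widetilde A$ takes values in that subcategory, so the two constructions agree.
\end{rem}

\begin{rem}
In degree zero $\theta$ is $\eta_C$. Hence \eqref{eq factor} also gives a converse: $\theta$ is an equivalence of cosimplicial objects if and only if $C$ is quasi-proper.
\end{rem}

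\begin{proof}[Proof of Theorem \ref{thm modules}\ref{item dualizable}]
If $C$ is dualizable, the evaluation exhibits $C$ as a dual of $C^\vee$. Its $n$th tensor power then exhibits $C^{\ot n}$ as a dual of $(C^\vee)^{\ot n}$. So the adjoint map $\theta_{C,\dots,C}$ is an equivalence, and Proposition \ref{prop comparison} applies.
\end{proof}

\section{Coalgebras over a Discrete Ring}\label{sec discrete}

Throughout this section $k$ is a discrete commutative ring, and smash products, mapping objects and duals are taken in $Hk$-modules. Theorem \ref{thm modules}\ref{item finite type} is a consequence of the following statement, which involves no coalgebra structure.

\begin{prop}\label{prop devissage}
Let $k$ be Noetherian of finite global dimension. Let $X_1,\dots,X_n$ be $Hk$-modules of finite type which are all connective or all coconnective. Then $\theta_{X_1,\dots,X_n}$ and $\mu_{X_1,\dots,X_n}$ are equivalences.
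\end{prop}

\begin{proof}[Proof of Theorem \ref{thm modules}\ref{item finite type}]
Take $X_1=\dots=X_n=C$ and apply Proposition \ref{prop comparison}.
\end{proof}

To prove Proposition \ref{prop devissage}, we begin with modules whose homotopy groups are projective. For $Hk$-modules $P$ and $Y$ there are natural maps of graded $k$-modules
\begin{equation}\label{eq kunneth}
\pi_*P\ot_k\pi_*Y\longrightarrow\pi_*(P\wedge Y),
\qquad
\pi_*[P,Y]\longrightarrow\Hom_k(\pi_*P,\pi_*Y).
\end{equation}
They are isomorphisms for all $Y$ if $P=Hk$, and this property of $P$ passes to shifts, wedges and retracts. It therefore holds for $HQ=\bigvee_i\Sigma^iHQ_i$ whenever $Q$ is a degreewise projective graded module. In particular, every map $Q\to\pi_*Y$ is induced by a map $HQ\to Y$. It follows that any $P$ with projective homotopy groups is equivalent to $H(\pi_*P)$. So the maps \eqref{eq kunneth} are isomorphisms for every such $P$.

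\begin{lem}\label{lem projective}
Let $P_1,\dots,P_n$ be $Hk$-modules with finitely generated projective homotopy groups, all connective or all coconnective. Then $\theta_{P_1,\dots,P_n}$ and $\mu_{P_1,\dots,P_n}$ are equivalences.
\end{lem}

\begin{proof}
Write $(-)^*=\Hom_k(-,k)$. By \eqref{eq kunneth}, on modules with projective homotopy groups $\pi_*$ turns smash products, duals and evaluations into their graded analogues. Thus $\pi_iP_j^\vee=(\pi_{-i}P_j)^*$, and the modules $P_1^\vee,\dots,P_n^\vee$ again satisfy the hypothesis of the lemma. Moreover, $\pi_i\eta_{P_j}$ is, up to sign, the biduality isomorphism of $\pi_iP_j$.

On $\pi_{-m}$, the map $\mu_{P_1,\dots,P_n}$ is
\[
\bigoplus_{i_1+\dots+i_n=m}\ \bigotimes_j(\pi_{i_j}P_j)^*
\longrightarrow
\prod_{i_1+\dots+i_n=m}\Big(\bigotimes_j\pi_{i_j}P_j\Big)^*.
\]
It sends each summand to the corresponding factor, by the canonical isomorphism for finitely generated projective modules, up to sign. A term vanishes unless all $i_j\geq0$ (in the connective case) or all $i_j\leq0$ (in the coconnective case). So there are only finitely many nonzero terms, and $\mu_{P_1,\dots,P_n}$ is an equivalence. The same applies to $\mu_{P_1^\vee,\dots,P_n^\vee}$, and \eqref{eq factor} gives the claim for $\theta$.
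\end{proof}

\begin{proof}[Proof of Proposition \ref{prop devissage}]
Let $d(X)$ be the least $d\geq0$ such that every $\pi_iX$ has projective dimension at most $d$. It is finite because $k$ has finite global dimension. We use induction on $d(X_1)+\dots+d(X_n)$. If this sum is zero, Lemma \ref{lem projective} applies.

Otherwise pick $j$ with $d(X_j)>0$. For each $i$, choose a finitely generated free module $Q_i$ surjecting onto $\pi_iX_j$, with $Q_i=0$ if $\pi_iX_j=0$. Realize these surjections by a map $HQ\to X_j$, and let $X'$ be its fiber. The long exact sequence splits into short exact sequences
\[0\longrightarrow\pi_iX'\longrightarrow Q_i\longrightarrow\pi_iX_j\longrightarrow0.\]
Hence $d(X')<d(X_j)$, and $X'$ has finite type since $k$ is Noetherian. Also $d(HQ)=0$, and the homotopy groups of $X'$ and $HQ$ vanish wherever those of $X_j$ do. By induction, $\theta$ and $\mu$ are equivalences when $X_j$ is replaced by either $X'$ or $HQ$.

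As functions of the $j$th variable, $\theta$ and $\mu$ are natural transformations between exact functors (contravariant in the case of $\mu$). The fiber sequence $X'\to HQ\to X_j$ therefore shows that they are equivalences at $X_j$.
\end{proof}

\section{The Steenrod Algebra Spectrum}\label{sec steenrod}

We finish by deriving the main computation of \cite{BP}. As in that paper, the input is B\"okstedt's theorem that $\pi_*\thh^\sph(\hfp)$ is polynomial over $\fp$ on a class of degree $2$; see \cite[\S IV.4]{NS}. In this section $\wedge$ is the smash product of spectra.

The $\hfp$-algebra $B=\hfp\wedge\hfp$ is connective, and it has finite type by Milnor's description of the dual Steenrod algebra \cite{Mil}. It is therefore weak quasi-proper by Lemma \ref{lem projective}. Its $\hfp$-linear dual is the coalgebra $B^\vee\simeq[\hfp,\hfp]_\sph$. The homotopy groups of $B^\vee$ form the Steenrod algebra $\mathcal A$, placed in nonpositive degrees.

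\begin{thm}[{\cite[1.1]{BP}}]\label{thm steenrod}
As graded $\fp$-modules,
\[\pi_*\cothh^{\hfp}\big([\hfp,\hfp]_\sph\big)\cong\mathcal A\ot\fp[x_{-2}],\qquad|x_{-2}|=-2.\]
\end{thm}

\begin{proof}
Base change from spectra to $\hfp$-modules is strong and preserves colimits. So Lemma \ref{lem lax} gives $\thh^{\hfp}(B)\simeq\hfp\wedge\thh^\sph(\hfp)$. Since $\thh^\sph(\hfp)$ is an $\hfp$-module, B\"okstedt's theorem identifies it with $\bigvee_{j\geq0}\Sigma^{2j}\hfp$. By Theorem \ref{thm main}\ref{item alg},
\[
\cothh^{\hfp}(B^\vee)\simeq[\thh^\sph(\hfp),\hfp]_\sph\simeq\prod_{j\geq0}\Sigma^{-2j}[\hfp,\hfp]_\sph.
\]
Only finitely many factors contribute to each homotopy group, and the result follows.
\end{proof}

\end{document}
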